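\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\fk}[1]{{\mathfrak{#1}}}
\newcommand{\ovl}{\overline}
\newcommand{\e}{{\varepsilon}}
\newcommand{\id}{{\mathbf 1}}
\newcommand{\Gab}{\Gamma_{\mathrm{ab}}}

\title[K-theory for lattices in Euclidean buildings]{Harmonic cochains and K-theory for lattices in Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a torsion free, type rotating, cocompact lattice $\Gamma$ acting on a Euclidean building of dimension $n$, both K-groups of the boundary $C^*$-algebra $\fk A_\Gamma$ are shown to have rank $2^{n-1}\beta_n$, where $\beta_n=\dim_{\bb R}H^n(\Gamma,\bb R)$. In type $\widetilde A_n$, the $n$-th power of the order of the class $[\id]$ divides $\chi(\Gamma)$. For torsion free $\widetilde A_2$ groups, the torsion in K-theory is described up to extension, and a conjecture of Robertson and Steger on the order of $[\id]$ is proved whenever $(q+1)/\gcd(q+1,6)$ is squarefree. The conjecture is also proved for all groups of Tits type.
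\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a locally finite thick Euclidean building of dimension $n\ge1$, and let $\Gamma$ act properly and cocompactly on $\Delta$ by type rotating automorphisms. The chambers at infinity of $\Delta$ form a compact totally disconnected $\Gamma$-space $\Omega$, and the \emph{boundary algebra} of $\Gamma$ is the crossed product $\fk A_\Gamma=C(\Omega)\rtimes\Gamma$. Write $\beta_n=\dim_{\bb R}H^n(\Gamma,\bb R)$.

Most is known when $\Gamma$ is an $\widetilde A_2$ group, so that it acts simply transitively on the vertices of an $\widetilde A_2$ building of order $q$. G.~Robertson and T.~Steger showed that $\fk A_\Gamma$ is then classified by its K-groups and the class $[\id]$ of the identity \cite{rs2}, and that
\begin{equation}\label{RS}
K_0(\fk A_\Gamma)\cong K_1(\fk A_\Gamma)\cong\bb Z^{2r}\oplus T
\end{equation}
with $T$ finite \cite[Theorem 2.1]{rs3}. Robertson \cite{rob} proved that $r=\beta_2$ if $\Gamma$ is torsion free, and asked what happens for $\widetilde A_n$ groups with $n\ge 3$. There are similar rank formulas for trees \cite{rtree} and for products of two trees \cite{rtp}, and computations for examples acting on products of more trees \cite{mrv}. The main result of this article gives the rank in every dimension and every type.

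\begin{theorem}\label{main}
Let $\Delta$ be a locally finite thick Euclidean building of dimension $n\ge1$. Let $\Gamma$ be a group of type rotating automorphisms of $\Delta$ with finitely many orbits of chambers, in which no nontrivial element fixes a chamber pointwise. Then the K-groups of $\fk A_\Gamma$ are finitely generated and
\begin{equation}
K_0(\fk A_\Gamma)\otimes\bb R\cong K_1(\fk A_\Gamma)\otimes\bb R\cong\bb R^{2^{n-1}\beta_n}.
\end{equation}
\end{theorem}

The building may be reducible or exotic. The hypothesis holds for every torsion free, type rotating, cocompact lattice, and for every $\widetilde A_n$ group, with or without torsion.

The remaining results concern the information which is lost on tensoring with $\bb R$. The class $[\id]$ has finite order in type $\widetilde A_n$, and the bounds of \cite{ro2001,ro2005} for this order are linear in the covolume of $\Gamma$. The next bound grows like the $n$-th root of the covolume.

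\begin{theorem}\label{power}
Let $\Gamma$ be a group of type rotating automorphisms of an $\widetilde A_n$ building of order $q$, acting freely on the vertices with $n_0<\infty$ orbits. Let $m$ be the order of $[\id]$ in $K_0(\fk A_\Gamma)$. Then $m^n$ divides $n_0\prod_{i=1}^n(q^i-1)$. If $\Gamma$ is torsion free, then $m^n$ divides the Euler characteristic $\chi(\Gamma)$.
\end{theorem}

An $\widetilde A_2$ group is generated by the point set $P$ of a projective plane, and each $\xi\in P$ determines a line $\ovl\xi$ (see Section \ref{A2}). In the finite group $\Gab=\Gamma/[\Gamma,\Gamma]$ let $\sigma=\sum_{\xi\in P}\xi$, and define
\[
B=\Gab\Big/\Big\langle\sigma,\ \xi+\sum_{\eta\in\ovl\xi}\eta\ \ (\xi\in P)\Big\rangle,\qquad
B'=\Gab\Big/\Big\langle\sigma,\ \eta+\sum_{\xi:\,\eta\in\ovl\xi}\xi\ \ (\eta\in P)\Big\rangle .
\]

\begin{theorem}\label{torsion}
Let $\Gamma$ be a torsion free $\widetilde A_2$ group, let $T$ be the torsion subgroup of $K_0(\fk A_\Gamma)$, and let $m$ be the order of $[\id]$.
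\begin{itemize}
\item[(a)] There is an exact sequence
\[
0\to B\oplus B'\to T/\langle[\id]\rangle\to\Gab\to0 .
\]
In particular $|T|=m\,|B|\,|B'|\,|\Gab|$. For an $\widetilde A_2$ group with torsion there is such a sequence after inverting $3$.
\item[(b)] $m=\kappa\,(q-1)/\gcd(q-1,3)$, where $\kappa$ is an integer such that $\kappa^2$ divides $(q+1)/\gcd(q+1,6)$ and $\kappa$ divides the order of $3\sigma$ in $\Gab$.
\end{itemize}
\end{theorem}

The tables in \cite{rs4} suggested that a prime other than $3$ divides the order of $T/\langle[\id]\rangle$ exactly when it divides $|\Gab|$. Part (a) proves this for all $\widetilde A_2$ groups. In the torsion free case, (a) and (b) determine the K-theory away from the primes dividing $|\Gab|$, one of which is always $3$:
\[
K_0(\fk A_\Gamma)\otimes\bb Z[1/|\Gab|]\cong\big(\bb Z^{2\beta_2}\oplus\bb Z/(q-1)\big)\otimes\bb Z[1/|\Gab|].
\]

Robertson and Steger \cite[Section 8]{rs3} conjectured that $m=(q-1)/\gcd(q-1,3)$ for every $\widetilde A_2$ group. It was known that $m$ is a multiple of this number and a divisor of $q^2-1$. The conjecture was verified for groups of Tits type with $q\not\equiv1\pmod3$ by O.~King and Robertson \cite{kr}; see also \cite{vd}.

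\begin{corollary}\label{conj}
The Robertson--Steger conjecture holds for every torsion free $\widetilde A_2$ group for which $(q+1)/\gcd(q+1,6)$ is squarefree. It also holds for every group of Tits type.
\end{corollary}

The proof of Theorem \ref{main} has two steps. The homology of $\Gamma$ with coefficients in $C(\Omega,\bb Z)$ is first computed by the Koszul complex of $n$ commuting transition matrices. Each of these is then written as a product of operators which do not decrease the Euclidean norm, and this forces their common fixed vectors to be harmonic cochains. Property (T), which is used in \cite{rob}, plays no part in this. Theorem \ref{power} comes from a determinant identity for measures on $\Omega$.

\begin{remark}
If $\Gamma$ is a torsion free lattice in $\mathrm{PGL}_{n+1}(\bb K)$, with $\bb K$ a nonarchimedean local field, then $H^i(\Gamma,\bb R)=0$ for $0<i<n$ \cite{gd,cas}. Theorem \ref{main} therefore applies with
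$\beta_n=\frac{n_0}{n+1}\prod_{i=1}^n(q^i-1)-(-1)^n$.
\end{remark}

\begin{remark}
The Koszul complex is the one used for higher rank graphs in \cite{ev,fkps}, and related transfer operators on quotients of buildings are studied in \cite{hkw}. For $p$-adic groups, the relation between boundary measures, harmonic cochains and the cohomology of lattices goes back to \cite{gd,ss}. Theorem \ref{power} was suggested by the proportionality of Chern numbers for quotients of Drinfeld's space, as in \cite{mum}, but its proof is combinatorial.
\end{remark}

\begin{remark}
The Robertson--Steger conjecture is not settled here in full. Among the prime powers $q<100$, Corollary \ref{conj} covers all torsion free groups unless $q\in\{7,23,31,47,49,53,71,79,97\}$. For $q=7$, Theorem \ref{torsion} gives $m\in\{2,4\}$. The class of the extension in Theorem \ref{torsion}(a) is also not determined.
\end{remark}

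\section{Euclidean buildings}\label{buildings}

The building $\Delta$ is given its complete system of apartments. Its Coxeter complex is a Euclidean space $E$, divided into alcoves by the affine walls of a reduced root system. Let $W_0$ be the Weyl group, $W$ the affine Weyl group and $Y$ the lattice of coweights. Let $\lambda_1,\dots,\lambda_n$ be the fundamental coweights, $Y^+$ the monoid which they generate, and $\rho=\lambda_1+\dots+\lambda_n$. Denote by $E_+$ the closed fundamental Weyl chamber, by $E_0\subset E_+$ the closed alcove containing $0$, and by $S$ the set of reflections in the walls of $E_0$.

The extended affine Weyl group is $\widehat W=Y\rtimes W_0=W\rtimes\Pi$, where $\Pi$ is the stabiliser of $E_0$. The length $\ell(w)$ is the number of walls separating $E_0$ from $wE_0$. Translation by $\lambda$ is written $t_\lambda$, and
\begin{equation}\label{additive}
\ell(t_{\lambda+\mu})=\ell(t_\lambda)+\ell(t_\mu),\qquad\lambda,\mu\in Y^+ .
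\end{equation}

A \emph{chart} is a map $\phi w:E\to\Delta$, where $\phi$ is a type preserving isomorphism onto an apartment and $w\in\widehat W$. An automorphism of $\Delta$ is \emph{type rotating} if it carries charts to charts. In type $\widetilde A_n$ this means that it shifts all vertex types by a constant. The restriction of a chart to $E_0$ is a \emph{directed chamber}, and the restriction to $E_+$ is a \emph{sector}. In each case the image of $0$ is the \emph{base vertex}. Let $\widehat\Delta^n$ be the set of directed chambers, $o(c)$ the base vertex of $c$, and $V$ the set of all base vertices.

For $c,d\in\widehat\Delta^n$, write $\delta(c,d)=w$ if there is a chart $\phi$ with $c=\phi|_{E_0}$ and $d=\phi w|_{E_0}$. This is the Weyl distance, extended to take values in $\widehat W$. Two sectors $\phi,\psi$ are equivalent if $\phi t_\lambda=\psi t_\mu$ on $E_+$ for some $\lambda,\mu\in Y^+$, and $\Omega$ is the set of equivalence classes. The following facts are standard \cite[Chapters 3 and 9]{ron}.
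\begin{itemize}
\item[(B1)] If $\ell(ww')=\ell(w)+\ell(w')$, then $\delta(c,e)=ww'$ if and only if there is a $d$ with $\delta(c,d)=w$ and $\delta(d,e)=w'$. Such a $d$ is unique.
\item[(B2)] If a family $(c_w)$, indexed by a subset of $\widehat W$, satisfies $\delta(c_v,c_w)=v^{-1}w$, then there is a chart $\phi$ with $c_w=\phi w|_{E_0}$ for all $w$ in the subset.
\item[(B3)] Each $\omega\in\Omega$ contains a unique sector $\phi_{x,\omega}$ with given base vertex $x\in V$. Each chamber lies in an apartment containing a sector of class $\omega$.
\end{itemize}
Every alcove in $E_+$ lies on a minimal gallery from $E_0$ to $t_{k\rho}E_0$ when $k$ is large. By (B1), a sector $\phi$ is therefore determined by the directed chambers $\phi t_{k\rho}|_{E_0}$, $k\ge0$.

For $\lambda\in Y^+$ put $c_\lambda(x,\omega)=\phi_{x,\omega}t_\lambda|_{E_0}$. For fixed $x$, the sets $\{\omega:c_\lambda(x,\omega)=d\}$ form a base of clopen sets for the usual compact topology of $\Omega$, which is independent of $x$. Each $c\in\widehat\Delta^n$ defines a nonempty clopen set
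\[
\Omega(c)=\{\omega\in\Omega:c_0(o(c),\omega)=c\}.
\]

\begin{lemma}\label{markov}
Let $\lambda\in Y^+$. If $\delta(c,d)=t_\lambda$ and $\omega\in\Omega(d)$, then $\omega\in\Omega(c)$ and $\phi_{o(c),\omega}t_\lambda=\phi_{o(d),\omega}$ on $E_+$. Consequently
\[
\Omega(c)=\bigsqcup_{\delta(c,d)=t_\lambda}\Omega(d).
\]
\end{lemma}

\begin{proof}
Let $d_k=c_{k\rho}(o(d),\omega)$. By (\ref{additive}) and (B1), $\delta(c,d_k)=t_{\lambda+k\rho}$. By (B2) there is a chart $\phi$ extending $c$ with $\phi t_{\lambda+k\rho}|_{E_0}=d_k$ for all $k\ge0$. Hence $\phi t_\lambda=\phi_{o(d),\omega}$ on $E_+$, and so $\phi|_{E_+}=\phi_{o(c),\omega}$. This proves the first assertion. It shows that $d=c_\lambda(o(c),\omega)$, so the sets $\Omega(d)$ are disjoint. Conversely, if $\omega\in\Omega(c)$ then $d=c_\lambda(o(c),\omega)$ satisfies $\delta(c,d)=t_\lambda$ and $\omega\in\Omega(d)$.
\end{proof}

Given $x,y\in V$ and $\omega\in\Omega$, choose $\lambda,\mu\in Y^+$ such that
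\begin{equation}\label{merge}
\phi_{x,\omega}t_\lambda=\phi_{y,\omega}t_\mu\quad\text{on }E_+,
\end{equation}
and put $h(x,y;\omega)=\lambda-\mu$. This does not depend on the choice, it is invariant under type rotating automorphisms, and $h(x,z;\omega)=h(x,y;\omega)+h(y,z;\omega)$. By Lemma \ref{markov}, the same pair $\lambda,\mu$ satisfies (\ref{merge}) throughout the neighbourhood $\Omega(c_\lambda(x,\omega))$ of $\omega$. Thus $h$ is locally constant in $\omega$. By compactness, for fixed $x,y$, finitely many pairs $\lambda,\mu$ suffice for all $\omega$.

From now on $\Gamma$ is as in Theorem \ref{main}. Equivalently, $\Gamma$ acts freely on $\widehat\Delta^n$ and the set $\widehat X^n=\Gamma\backslash\widehat\Delta^n$ is finite. All cell stabilisers are then finite. The amenability argument below is that of \cite[Section 4.2]{rs1}; see \cite{lec} for general buildings.

\begin{lemma}\label{amenable}
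The action of $\Gamma$ on $\Omega$ is amenable and has torsion free stabilisers.
\end{lemma}

\begin{proof}
Let $p_k(x,\omega)$ be the uniform probability measure on the set of vertices $\phi_{x,\omega}(\sum j_i\lambda_i)$, $0\le j_i<k$. It is equivariant, and locally constant in $\omega$. By (\ref{merge}), $\|p_k(x,\omega)-p_k(y,\omega)\|_1\to0$ uniformly in $\omega$, for fixed $x,y$. Since vertex stabilisers are finite, there is an equivariant map from $V$ to the probability measures on $\Gamma$. Composing with this map proves amenability.

On the stabiliser of $\omega$, the map $\gamma\mapsto h(x,\gamma x;\omega)$ is a homomorphism into $Y$, so it vanishes on any element $\gamma$ of finite order. By (\ref{merge}), such an element fixes some $c_\lambda(x,\omega)$, and hence is trivial.
\end{proof}

\section{K-theory}\label{Ktheory}

By Lemma \ref{amenable}, the full and reduced crossed products coincide, and the groupoid $\Omega\rtimes\Gamma$ satisfies the strong form of the Baum--Connes conjecture \cite{tu}. Its homology groups are $H_k(\Gamma,C(\Omega,\bb Z))$. The results of V.~Proietti and M.~Yamashita on ample groupoids with torsion free stabilisers therefore give the following. Part (a) is from \cite{py1} and part (b) is from \cite{py2}. For group actions, (b) also follows from Raven's Chern character \cite{rav}.

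\begin{theorem}\label{HK}
\begin{itemize}
\item[(a)] There is a convergent spectral sequence
\[
E^2_{k,l}=H_k(\Gamma,C(\Omega,\bb Z))\otimes K_l(\bb C)\ \Longrightarrow\ K_{k+l}(\fk A_\Gamma),
\]
whose edge map $H_0(\Gamma,C(\Omega,\bb Z))\to K_0(\fk A_\Gamma)$ is induced by $C(\Omega)\subset\fk A_\Gamma$.
\item[(b)] $K_i(\fk A_\Gamma)\otimes\bb Q\cong\bigoplus_{k\ge0}H_{i+2k}(\Gamma,C(\Omega,\bb Z))\otimes\bb Q$ for $i=0,1$.
\end{itemize}
\end{theorem}

Let $F$ be the free abelian group on $\widehat\Delta^n$. It is a finitely generated free $\bb Z\Gamma$-module. For $w\in\widehat W$, define a $\Gamma$-equivariant operator $M_w$ on $F$ by
\[
M_wc=\sum_{\delta(c,d)=w}d .
\]
By (B1),
\begin{equation}\label{braid}
M_{ww'}=M_{w'}M_w\qquad\text{if }\ell(ww')=\ell(w)+\ell(w').
\end{equation}
For $\lambda\in Y^+$ write $M_\lambda=M_{t_\lambda}$, and let $M_i=M_{\lambda_i}$. By (\ref{additive}), the operators $M_1,\dots,M_n$ commute and $M_\lambda$ is a monomial in them. Regard $F$ as a module over $\bb Z[z_1,\dots,z_n]$, with $z_i$ acting as $M_i$. For any module $G$ over this ring, let $\cl K(G)=\bigwedge^\bullet\bb Z^n\otimes G$ be the Koszul complex of the elements $1-z_1,\dots,1-z_n$. These elements act as zero on the homology of $\cl K(G)$.

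\begin{proposition}\label{resolution}
The complex $\cl K(F)$, augmented by $c\mapsto\id_{\Omega(c)}$, is a free resolution of the $\bb Z\Gamma$-module $C(\Omega,\bb Z)$.
\end{proposition}

\begin{proof}
The augmentation is equivariant, so only exactness needs proof. Identify the group ring $\bb Z[Y]$ with $\bb Z[z_1^{\pm1},\dots,z_n^{\pm1}]$, writing $z^\lambda$ for the monomial corresponding to $\lambda$. Fix $x\in V$ and define
\[
\Phi:F\to C(\Omega,\bb Z)\otimes\bb Z[Y],\qquad
\Phi(c)(\omega)=\id_{\Omega(c)}(\omega)\,z^{h(x,o(c);\omega)} .
\]
Lemma \ref{markov} shows that $\Phi M_\lambda=z^\lambda\Phi$.

Let $F'\subset F$ be spanned by the directed chambers of the form $d=c_\mu(x,\omega)$, with $\mu\in Y^+$ and $\omega\in\Omega$. For such a $d$, Lemma \ref{markov} gives
\[
\Omega(d)=\{\omega':c_\mu(x,\omega')=d\},\qquad\Phi(d)=\id_{\Omega(d)}\,z^\mu .
\]
For fixed $\mu$ these sets are disjoint and nonempty, so $\Phi$ is injective on $F'$. As $\mu$ varies they form a base of the topology, and each clopen set is a disjoint union of those belonging to a single large $\mu$. Therefore $\Phi(F')$ generates the target as a $\bb Z[Y]$-module.

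Let $c\in\widehat\Delta^n$. Each term of $M_{k\rho}c$ has the form $c_{k\rho}(o(c),\omega)$. Finitely many pairs $\lambda,\mu$ suffice in (\ref{merge}) for the vertices $x$ and $o(c)$, so $M_{k\rho}c\in F'$ for all large $k$. Hence every element of $\ker\Phi$ is annihilated by a power of $M_\rho=M_1\cdots M_n$.

It follows that $\Phi$ becomes an isomorphism when $z_1,\dots,z_n$ are inverted. Localisation is exact, and the $z_i$ already act as the identity on the homology of $\cl K(F)$. So $\Phi$ induces an isomorphism from this homology to that of $C(\Omega,\bb Z)\otimes\cl K(\bb Z[Y])$. Finally, $\cl K(\bb Z[Y])$ is a resolution of $\bb Z$ by free abelian groups, with augmentation $z_i\mapsto1$.
\end{proof}

Taking coinvariants gives
\begin{equation}\label{koszul}
H_k(\Gamma,C(\Omega,\bb Z))\cong H_k\big(\cl K(\bb Z\widehat X^n)\big).
\end{equation}
These groups are finitely generated and vanish for $k>n$. In particular
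\[
C(\Gamma):=H_0(\Gamma,C(\Omega,\bb Z))
\]
is the abelian group with generating set $\widehat X^n$ and relations $a=M_ia$, $1\le i\le n$. Let $\e\in C(\Gamma)$ be the class of the constant function $\id$. Its image in $K_0(\fk A_\Gamma)$ is $[\id]$.

\section{Harmonic cochains and proof of the main result}

Let $\cl H=\bb C\widehat X^n$, with $\widehat X^n$ as an orthonormal basis, and identify $\cl H$ with the space of $\Gamma$-invariant functions on $\widehat\Delta^n$. Since $\Gamma$ acts freely, $M_w^*=M_{w^{-1}}$ on $\cl H$. For $\pi\in\Pi$, the operator $M_\pi$ is induced by the permutation $c\mapsto c\pi$, and so is unitary.

For $s\in S$, call two directed chambers \emph{$s$-equivalent} if they agree on the face of $E_0$ fixed by $s$. Each class corresponds bijectively to the set of chambers containing a panel, so it has at least three elements. The value of $(1+M_s)f$ at $c$ is the sum of $f$ over the $s$-class of $c$.

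An element $f\in\cl H$ is a \emph{harmonic cochain} if
\begin{subequations}\label{harmonic}
\begin{align}
M_\pi f&=\det(\pi)f,&&\pi\in\Pi;\label{harma}\\
M_sf&=-f,&&s\in S.\label{harmb}
\end{align}
\end{subequations}
Here $\det$ denotes the determinant of the linear part. A fixed orientation of $E$ orients every directed chamber, and (\ref{harma}) says that $f$ is an invariant cellular $n$-cochain on $\Delta$. Since $s$-equivalent directed chambers induce the same orientation on their common panel, (\ref{harmb}) then says that $f$ is orthogonal to the coboundaries of invariant $(n-1)$-cochains. The invariant cochains compute $H^*(\Gamma,\bb C)$, because $\Delta$ is contractible and cell stabilisers are finite. As in \cite{eck,gd}, it follows that the space $\cl H_{\mathrm{har}}$ of harmonic cochains satisfies
\begin{equation}\label{hodge}
\cl H_{\mathrm{har}}\cong H^n(\Gamma,\bb C).
\end{equation}

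\begin{lemma}\label{expand}
If $s\in S$ and $f\in\cl H$, then $\|M_sf\|\ge\|f\|$, with equality if and only if $M_sf=-f$. For every $w\in\widehat W$, the operator $M_w$ is invertible on $\cl H$ and $\|M_w^{-1}\|\le1$.
\end{lemma}

\begin{proof}
Suppose that $M_sf=\theta f$, with $f\ne0$ and $\theta\ne-1$. Then $f=(1+\theta)^{-1}(1+M_s)f$ is constant on $s$-classes. Evaluating on a class where $f\neq0$ shows that $1+\theta$ is the size of that class. Thus the self-adjoint operator $M_s$ has spectrum in $\{-1\}\cup[2,\infty)$, which proves the first assertion. For the second, write $w=s_1\cdots s_l\pi$ with $s_j\in S$, $\pi\in\Pi$ and $l=\ell(w)$. By (\ref{braid}),
\begin{equation}\label{word}
M_w=M_\pi M_{s_l}\cdots M_{s_1},
\end{equation}
and no factor decreases the norm of any vector.
\end{proof}

\begin{proposition}\label{fixed}
For $f\in\cl H$ the following are equivalent.
\begin{itemize}
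\item[(i)] For each $i$, $f$ is annihilated by a power of $1-M_i$.
\item[(ii)] For each $i$, $M_if=f$.
\item[(iii)] $f$ is a harmonic cochain.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{expand}, the powers of $M_i^{-1}$ are bounded. So $M_i$ has no nontrivial Jordan block with eigenvalue $1$, and (i) is equivalent to (ii). If (iii) holds, then $M_wf=\det(w)f$ for all $w$, by (\ref{word}). Translations have determinant $1$, so (ii) follows.

Assume (ii), so that $M_\lambda f=f$ for all $\lambda\in Y^+$. Choose $k\ge1$ with $t_{k\rho}\in W$, and a reduced word $t_{k\rho}=s_1\cdots s_l$. Every element of $S$ occurs in this word. Otherwise $t_{k\rho}$ would fix a vertex in one irreducible factor of $E$, whereas it acts on each factor as a nonzero translation. Now
\[
\|f\|\le\|M_{s_1}f\|\le\|M_{s_2}M_{s_1}f\|\le\dots\le\|M_{k\rho}f\|=\|f\| .
\]
Equality holds at each step, so Lemma \ref{expand} and induction on $j$ give $M_{s_j}f=-f$ for all $j$. This proves (\ref{harmb}).

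Given $\pi\in\Pi$, there is a $\lambda\in Y$ with $t_\lambda\in W\pi$. Adding a multiple of $k\rho$, we may assume that $\lambda\in Y^+$. By (\ref{word}), $f=M_\lambda f=(-1)^{\ell(t_\lambda)}M_\pi f$. Also $(-1)^{\ell(t_\lambda)}\det(\pi)=\det(t_\lambda)=1$. This proves (\ref{harma}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Decompose $\cl H$ into joint generalised eigenspaces for $M_1,\dots,M_n$. On a summand where some $1-M_i$ is invertible, the Koszul complex is exact. By Proposition \ref{fixed}, the only other summand is $\cl H_{\mathrm{har}}$, and there all the differentials vanish. Hence (\ref{koszul}) and (\ref{hodge}) give
\[
H_k(\Gamma,C(\Omega,\bb Z))\otimes\bb C\cong{\textstyle\bigwedge^k}\bb C^n\otimes H^n(\Gamma,\bb C).
\]
The sum of $\binom nk$ over even $k$, or over odd $k$, is $2^{n-1}$. The rank formula now follows from Theorem \ref{HK}(b). Finite generation follows from (\ref{koszul}) and Theorem \ref{HK}(a).
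\end{proof}

\section{The class of the identity}\label{identity}

In this section $\Delta$ and $\Gamma$ are as in Theorem \ref{power}, so each panel lies in $q+1$ chambers. Let $e_0,\dots,e_n$ be the images of the standard basis in $Y=\bb Z^{n+1}/\bb Z(1,\dots,1)$, with $\lambda_j=e_0+\dots+e_{j-1}$. A directed chamber is a sequence of vertices $c=(x_0,\dots,x_n)$, where $x_0=c(0)$ and $x_j=c(\lambda_j)$. Indices are read modulo $n+1$, and $\Pi$ acts by cyclic rotation.

The link of $x_0$ is the flag complex of a projective space with $N=1+q+\dots+q^n$ points, in which $x_j$ is a subspace with $1+q+\dots+q^{j-1}$ points. For a point $y$ in the link of $x$, let
\[
U(x,y)=\{\omega\in\Omega:\phi_{x,\omega}(\lambda_1)=y\}.
\]
For fixed $x$, these $N$ nonempty clopen sets partition $\Omega$. Put $U_j(c)=U(x_j,x_{j+1})$.

\begin{lemma}\label{partition}
Let $c=(x_0,\dots,x_n)\in\widehat\Delta^n$.
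\begin{itemize}
\item[(a)] For $0\le j\le n$, $U_j(c)$ is the union of the $q^j$ sets $U(x_0,y)$ for which $y$ lies in the subspace $x_{j+1}$ but not in $x_j$. Here $x_0$ is read as the empty subspace and $x_{n+1}$ as the whole space. In particular, $U_0(c),\dots,U_n(c)$ partition $\Omega$.
\item[(b)] Fix $i$, and let $d$ run over the $q+1$ directed chambers which agree with $c$ except possibly in position $i$. Then, in $\bigwedge^{n+1}C(\Omega,\bb Z)$,
\[
\sum_d\id_{U_0(d)}\wedge\dots\wedge\id_{U_n(d)}=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given $\omega$, use (B3) to choose a chart $\phi$ extending $c$ whose image contains a sector of class $\omega$. There is a $w\in W_0$ such that $\phi_{\phi(\lambda),\omega}=\phi t_\lambda w|_{E_+}$ for all $\lambda\in Y$. Let $w\lambda_1=e_k$. Then $\omega\in U_j(c)$ if and only if $j=k$. Also $\omega\in U(x_0,y)$ for $y=\phi(e_k)$, and this point lies in the subspace $x_j$ if and only if $k<j$.

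(b) A cyclic rotation multiplies all terms by the same sign, so assume that $i=1$. The variable vertex $y$ runs over the points of the line $x_2$, and $U_0(d)=U(x_0,y)$. By (a), $U=U_0(d)\sqcup U_1(d)$ is the union of all these sets $U(x_0,y)$. The sets $U_j(d)$, $j\ge2$, do not depend on $y$. The sum is therefore
\[
\sum_y\id_{U(x_0,y)}\wedge\id_U\wedge\id_{U_2(c)}\wedge\cdots=\id_U\wedge\id_U\wedge\id_{U_2(c)}\wedge\cdots=0 .\qedhere
\]
\end{proof}

A \emph{measure} will mean a homomorphism $C(\Omega,\bb Z)\to\bb R$. For $t\ne0$, a \emph{family of mass $t$} is a collection of measures $\mu=(\mu_x)_{x\in V}$ with $\mu_{\gamma x}=\gamma\mu_x$ and $\mu_x(\Omega)=t$ for all $\gamma\in\Gamma$ and $x\in V$. Since $\Gamma$ acts freely on $V$, the measures at orbit representatives may be chosen arbitrarily, subject to having mass $t$. For $c=(x_0,\dots,x_n)$, put
\[
D_c(\mu)=\det\big(\mu_{x_i}(U_j(c))\big)_{0\le i,j\le n}.
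\]
This depends only on the $\Gamma$-orbit of $c$. It is unchanged by cyclic rotation of $c$, which permutes rows and columns in the same way.

\begin{proposition}\label{det}
Every family $\mu$ of mass $t$ satisfies
\[
\sum_{c\in\widehat X^n}D_c(\mu)=n_0\,t^{n+1}\prod_{i=1}^n(1-q^i).
\]
\end{proposition}

\begin{proof}
The first step is to show that the sum does not depend on $\mu$. Allow a different family $\mu^i$ of mass $t$ in each row $i$. It is enough to show that the sum is unchanged when one family $\mu^k$ is replaced by another family $\nu$ of mass $t$.

Evaluate the $n+2$ measures
\[
\mu^0_{x_0},\ \dots,\ \mu^k_{x_k},\ \nu_{x_k},\ \mu^{k+1}_{x_{k+1}},\ \dots,\ \mu^n_{x_n}
\]
on $U_0(c),\dots,U_n(c)$. By Lemma \ref{partition}(a), each row of the resulting matrix has sum $t$. Appending a column of ones therefore gives a singular square matrix. Expand its determinant along this column. The minors omitting $\mu^k_{x_k}$ and $\nu_{x_k}$ occur with opposite signs, and they are the two determinants being compared. Their difference is thus a signed sum, over $i\neq k$, of the minors omitting $\mu^i_{x_i}$.

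The measures in the $i$-th of these minors do not depend on the vertex $x_i$. By Lemma \ref{partition}(b), that minor sums to zero over each class of directed chambers which differ only in position $i$. The group $\Gamma$ acts freely on the set of these classes, since it acts freely on vertices. So the minor sums to zero over $\widehat X^n$, as required.

Now choose $\mu$ with $\mu_x(U(x,y))=t/N$ for all $x,y$. Apply Lemma \ref{partition}(a) to the rotations of $c$. This gives $\mu_{x_i}(U_j(c))=tq^{[j-i]}/N$, where $[j-i]\in\{0,\dots,n\}$ is the residue modulo $n+1$. Subtracting $q$ times column $j-1$ from column $j$, for $j=n,\dots,1$ in turn, shows that $\det(q^{[j-i]})=(1-q^{n+1})^n$. Hence $D_c(\mu)=t^{n+1}(1-q)^n/N$ for every $c$. Counting complete flags gives
\[
|\widehat X^n|=n_0N\prod_{i=1}^n\frac{1-q^i}{1-q},
\]
and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
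The order of $[\id]$ divides that of $\e\in C(\Gamma)$. So it is enough to prove the divisibility statements for any integer $m\geq1$ for which there is a homomorphism $\theta:C(\Gamma)\to\bb R/\bb Z$ with $\theta(\e)=1/m$. Indeed, the order of $\e$ is such an integer if it is finite, and every $m$ would be one if it were infinite.

Put $t=1/m$. The abelian group $C(\Omega,\bb Z)$ has a basis containing $\id$, so $\theta$ lifts to a measure of mass $t$. Assign this measure to one vertex in each orbit, and extend equivariantly to a family $\mu$. Every $\mu_x$ is a lift of $\theta$, since $\theta$ is $\Gamma$-invariant.

In the matrix defining $D_c(\mu)$, subtract row $0$ from each of the other rows. Those rows then have integer entries with sum zero. Adding all the other columns to column $0$ turns that column into $(t,0,\dots,0)$. Hence $D_c(\mu)\in t\bb Z$, and Proposition \ref{det} shows that $n_0t^n\prod_{i=1}^n(1-q^i)$ is an integer.

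If $\Gamma$ is torsion free, then it acts freely on chambers, so $\Pi$ acts freely on $\widehat X^n$. The terms of the sum then fall into sets of $n+1$ equal terms. Thus $m^n$ divides $\frac{n_0}{n+1}\prod_{i=1}^n(1-q^i)$, which is $\chi(\Gamma)$ \cite{ser}.
\end{proof}

\section{$\widetilde A_2$ groups}\label{A2}

An $\widetilde A_2$ group has a presentation
\[
\Gamma=\big\langle P\ \big|\ a_0a_1a_2=1\text{ for }(a_0,a_1,a_2)\in\cl T\big\rangle,
\]
where $P$ is the set of $N=q^2+q+1$ points of a projective plane and $\cl T$ is a triangle presentation \cite{cmsz}. This means that $\cl T$ is invariant under the rotation $r(a_0,a_1,a_2)=(a_1,a_2,a_0)$, and that there is a bijection $\xi\mapsto\ovl\xi$ from points to lines with the following property: a pair $(a_0,a_1)$ extends to an element of $\cl T$ if and only if $a_1\in\ovl{a_0}$, and it then does so uniquely.

The vertex set of $\Delta$ is $\Gamma$. The set $\widehat X^2$ is identified with $\cl T$ by sending $(x_0,x_1,x_2)$ to the triple $a$ with $a_j=x_j^{-1}x_{j+1}$. The group $\Gamma$ is torsion free exactly when $\cl T$ contains no triple $(\xi,\xi,\xi)$. The group $\Gab$ is finite, by property (T) \cite[Theorem 5.7.7]{bhv}.

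By (\ref{koszul}), $H_k(\Gamma,C(\Omega,\bb Z))$ vanishes for $k>2$ and is free for $k=2$. Theorem \ref{HK}(a) therefore shows that $C(\Gamma)$ embeds in $K_0(\fk A_\Gamma)$ with free cokernel, as in \cite{rs3}. So $T$ is the torsion subgroup of $C(\Gamma)$, and $m$ is the order of $\e$.

The translates $t_{\lambda_1}E_0$ and $t_{\lambda_2}E_0$ are each reached from $E_0$ by a gallery of length two, whose first step crosses the edge opposite $0$. In terms of directed chambers, the galleries pass from $(x_0,x_1,x_2)$ to $(x,x_1,x_2)$, and then to $(x_1,y,x)$ and $(x_2,x,y)$ respectively. Thus
\begin{equation}\label{M12}
M_1a=\sum_{\substack{b_1=a_1\\ b\ne a}}\ \sum_{\substack{d_2=b_0\\ d\ne rb}}d,\qquad\qquad
M_2a=\sum_{\substack{b_1=a_1\\ b\ne a}}\ \sum_{\substack{d_0=b_2\\ d\ne r^2b}}d,
\end{equation}
where $b$ and $d$ run over $\cl T$.

Let $A$ be the abelian group with generators $\e$ and $u_\xi,v_\xi$ $(\xi\in P)$, and relations
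\begin{subequations}\label{relA}
\begin{align}
u_{a_0}+u_{a_1}+u_{a_2}&=\e=v_{a_0}+v_{a_1}+v_{a_2},&&a\in\cl T;\label{Aa}\\
u_\xi+\sum_{\eta\in\ovl\xi}u_\eta&=\e=v_\xi+\sum_{\eta:\,\xi\in\ovl\eta}v_\eta,&&\xi\in P;\label{Ab}\\
\sum_{\xi\in P}u_\xi&=\e=\sum_{\xi\in P}v_\xi .\label{Ac}
\end{align}
\end{subequations}
The relations on the left define the group $A_{\cl T}$ of \cite{kr}. Summing (\ref{Ab}) over $\xi$ gives $(q^2-1)\e=0$. Also $A/\langle\e\rangle=B\oplus B'$, so $A$ is finite. The relations in the next lemma are essentially those found in \cite{rob} and \cite{kr}.

\begin{lemma}\label{iota}
There is a homomorphism $\iota:A\to C(\Gamma)$ with $\iota(\e)=\e$ such that
\[
\sum_{a_0=\xi}a=\iota(u_\xi),\qquad\sum_{a_2=\xi}a=\iota(v_\xi),\qquad ra-a=\iota(u_{a_1}-v_{a_2}).
\]
\end{lemma}

\begin{proof}
Let $U'(x,y)=\{\omega:\phi_{x,\omega}(\lambda_2)=y\}$. Define $\iota(u_\xi)$ and $\iota(v_\xi)$ to be the classes of the indicator functions of $U(1,\xi)$ and $U'(\xi,1)$. The first two formulas are then clear, as is (\ref{Ac}). Lemma \ref{partition}(a), with $j=2$ for (\ref{Ab}), gives the left hand sides of (\ref{Aa}) and (\ref{Ab}). The right hand sides follow by interchanging points and lines.

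For the last formula, fix $c=(x_0,x_1,x_2)$ and $\omega$, and choose $\phi$ and $w$ as in the proof of Lemma \ref{partition}(a). Then $w\lambda_1=e_k$ and $w\lambda_2=-e_l$, with $k\ne l$. The point $\omega$ lies in $U(x_j,x_{j+1})$ if and only if $k=j$, in $U'(x_{j+1},x_j)$ if and only if $l=j$, and in $\Omega(x_j,x_{j+1},x_{j+2})$ if and only if $(k,l)=(j,j-1)$. Therefore
\[
U(x_1,x_2)\setminus\Omega(x_1,x_2,x_0)=U'(x_0,x_2)\setminus\Omega(x_0,x_1,x_2),
\]
since both sides are described by $(k,l)=(1,2)$. Thus $\iota(u_{a_1})-ra=\iota(v_{a_2})-a$.
\end{proof}

The next lemma shows that there are no further relations.

\begin{lemma}\label{extend}
Let $\theta:A\to G$ be a homomorphism of abelian groups, and let $\nu:\cl T\to G$ satisfy
\begin{subequations}\label{nu}
\begin{align}
\sum_{a_0=\xi}\nu(a)&=\theta(u_\xi),&&\xi\in P;\label{nua}\\
\nu(ra)-\nu(a)&=\theta(u_{a_1}-v_{a_2}),&&a\in\cl T.\label{nub}
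\end{align}
\end{subequations}
Then $\nu$ defines a homomorphism $C(\Gamma)\to G$, and $\nu\iota=\theta$.
\end{lemma}

\begin{proof}
Omit $\theta$ from the notation. Applied to $r^2a$, equation (\ref{nub}) reads
\begin{equation}\label{back}
\nu(a)=\nu(r^2a)+u_{a_0}-v_{a_1}.
\end{equation}
Sum this over the triples with $a_2=\xi$. By (\ref{nua}) and (\ref{Ab}),
\begin{equation}\label{nuc}
\sum_{a_2=\xi}\nu(a)=u_\xi+(\e-u_\xi)-(\e-v_\xi)=v_\xi .
\end{equation}
Equation (\ref{nub}), applied to $rb$, allows the definition
\[
\nu^*(b)=v_{b_0}-\nu(rb)=u_{b_2}-\nu(r^2b).
\]
By (\ref{nuc}) and (\ref{nua}), $\nu$ maps each of the two inner sums in (\ref{M12}) to $\nu^*(b)$. So, for $i=1,2$,
\[
\nu(M_ia)=\sum_{b_1=a_1}\nu^*(b)-\nu^*(a).
\]
The second expression for $\nu^*$, together with (\ref{Ab}) and (\ref{nuc}), gives
\[
\sum_{b_1=a_1}\nu^*(b)=\e-u_{a_1}-v_{a_1}.
\]
On the other hand, (\ref{back}) and (\ref{Aa}) give
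\[
\nu^*(a)=u_{a_2}+u_{a_0}-v_{a_1}-\nu(a)=\e-u_{a_1}-v_{a_1}-\nu(a).
\]
Hence $\nu(M_ia)=\nu(a)$, and $\nu$ is well defined on $C(\Gamma)$. That $\nu\iota=\theta$ follows from (\ref{nua}), (\ref{nuc}) and (\ref{Ac}).
\end{proof}

\begin{proposition}\label{exact}
If $\Gamma$ is torsion free, then there is an exact sequence
\[
0\longrightarrow A\overset{\iota}{\longrightarrow}C(\Gamma)\longrightarrow H^2(\Gamma,\bb Z)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
The complex $X=\Gamma\backslash\Delta$ is a classifying space for $\Gamma$. It has one vertex, its edges are indexed by $P$, and its set $X^2$ of $2$-cells is the set of $r$-orbits in $\cl T$. The boundary map $\partial:\bb ZX^2\to\bb ZP$ sends an orbit to the sum of the first entries of its triples, and has cokernel $\Gab$. By Lemma \ref{iota}, and Lemma \ref{extend} with $\theta=0$, the cokernel of $\iota$ has generating set $\cl T$ and defining relations $ra=a$ and $\sum_{a_0=\xi}a=0$. It is therefore the cokernel of the transpose of $\partial$, which is $H^2(X,\bb Z)$.

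To prove that $\iota$ is injective, it is enough to solve (\ref{nu}) for every $\theta:A\to G=\bb Q/\bb Z$. Each $r$-orbit has three elements, and the right side of (\ref{nub}) sums to zero over it, by (\ref{Aa}). So (\ref{nub}) has a solution. Adding a function $g$ which is constant on orbits preserves (\ref{nub}), and changes the left side of (\ref{nua}) by $\partial g$. The map $\partial\otimes G$ is surjective, since its cokernel is $\Gab\otimes\bb Q/\bb Z=0$. Thus $g$ can be chosen so that (\ref{nua}) also holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
(a) Since $A$ is finite, Proposition \ref{exact} identifies $T/\iota(A)$ with the torsion subgroup of $H^2(\Gamma,\bb Z)$. This is $\operatorname{Ext}(\Gab,\bb Z)\cong\Gab$. Dividing $A$ and $T$ by $\langle\e\rangle$ gives the exact sequence.

If $\Gamma$ has torsion, repeat the proof of Proposition \ref{exact} with $G=\bb Q/\bb Z[1/3]$, defining $\partial$ on $r$-orbits by the same rule. There are two changes. On an orbit $\{(\xi,\xi,\xi)\}$, equation (\ref{nub}) requires $\theta(u_\xi)=\theta(v_\xi)$. This holds because $3u_\xi=\e=3v_\xi$ and $G$ has no $3$-torsion. Also, $\partial$ sends this orbit to $\xi$ rather than $3\xi$, so its cokernel agrees with $\Gab$ after inverting $3$. Therefore, after inverting $3$, the map $\iota$ is injective and the torsion subgroup of its cokernel is isomorphic to $\Gab$.

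(b) By Proposition \ref{exact}, $m$ is the order of $\e$ in $A$. The assignment $u_\xi,v_\xi\mapsto1$, $\e\mapsto3$ defines a homomorphism $A\to\bb Z/(q-1)$. This gives the known fact that $m=\kappa m_0$ for an integer $\kappa$, where $m_0=(q-1)/\gcd(q-1,3)$. Since $|X^2|=N(q+1)/3$ is an integer, $3$ does not divide $q$, and
\[
\chi=\chi(\Gamma)=1-N+|X^2|=\tfrac13(q-1)^2(q+1).
\]

Theorem \ref{power} shows that $m^2$ divides $\chi$. The following direct calculation proves this again and gains a factor of $2$. Put $t=1/m$, choose $\theta:A\to\bb R/\bb Z$ with $\theta(\e)=t$, and let $f(\xi)\in\bb R$ be a lift of $\theta(u_\xi)$. Write $\Sigma=\sum_\xi f(\xi)$ and $(Jf)(\xi)=\sum_{\eta\in\ovl\xi}f(\eta)$. By (\ref{relA}), the numbers
\[
z_0=\Sigma-t,\qquad z_1(\xi)=f(\xi)+Jf(\xi)-t,\qquad z_2(a)=f(a_0)+f(a_1)+f(a_2)-t
\]
are integers. They are indexed by the cells of $X$. Each point lies on $q+1$ lines and two distinct points lie on one line, so $\|Jf\|^2=q\|f\|^2+\Sigma^2$. Hence
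\begin{align*}
\sum_{\xi\in P}z_1(\xi)^2&=(q+1)\|f\|^2+2\langle f,Jf\rangle+\Sigma^2-2(q+2)t\Sigma+Nt^2,\\
\sum_{a\in X^2}z_2(a)^2&=(q+1)\|f\|^2+2\langle f,Jf\rangle-2(q+1)t\Sigma+|X^2|t^2 .
\end{align*}
Also $\sum z_1=(q+2)\Sigma-Nt$ and $\sum z_2=(q+1)\Sigma-|X^2|t$. It follows that
\[
z_0^2-\sum z_1^2+\sum z_2^2=\frac{\chi}{m^2},\qquad z_0-\sum z_1+\sum z_2=-\frac{\chi}{m}.
\]
So $\chi/m^2$ is an integer with the same parity as $\chi/m$. If $q$ is odd then $m$ is even, so $\chi/m=m\cdot\chi/m^2$ is even, and hence so is $\chi/m^2$. In all cases, $\gcd(q+1,2)\,\kappa^2$ divides $\chi/m_0^2$.

If $q\equiv2\pmod3$, then $\chi/m_0^2=(q+1)/3$. If $q\equiv1\pmod3$, then $\chi/m_0^2=3(q+1)$, which is not divisible by $9$, so that $\kappa$ is prime to $3$. In both cases $\kappa^2$ divides $(q+1)/\gcd(q+1,6)$.

Finally, let $d$ be the order of $3\sigma$ in $\Gab$. In $\bb ZP$ there is an equation
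\[
3d\sum_{\xi\in P}\xi=\sum_{a\in\cl T}k_a(a_0+a_1+a_2)
\]
with $k_a\in\bb Z$. Adding up the coefficients gives $\sum k_a=dN$. Substituting $u_\xi$ for $\xi$ then gives $3d\e=dN\e$, so that $m$ divides $d(N-3)=d(q-1)(q+2)$. Since $\kappa$ divides $q+1$, it is prime to $q+2$ and to $\gcd(q-1,3)$. Therefore $\kappa$ divides $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
The first assertion is immediate from Theorem \ref{torsion}(b). For a group of Tits type, $P=\bb F_{q^3}^\times/\bb F_q^\times$ and
\[
\cl T=\{(\xi,\xi\eta,\xi\eta^{q+1}):\xi,\eta\in P,\ \operatorname{Tr}\eta=0\}.
\]
The case $q\not\equiv1\pmod3$ is \cite[Theorem 1.1]{kr}. If $q\equiv1\pmod3$ then $\operatorname{Tr}1\ne0$, so $\Gamma$ is torsion free. As in \cite{kr}, consider the triples with one fixed value of $\eta$. Each generator occurs in them three times, so $3\sigma=0$ in $\Gab$. Hence $\kappa=1$.
\end{proof}

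\begin{remark}
The results can be compared with published computer calculations. For the group of Tits type with $q=4$, the table in \cite{kr} gives $\{|B|,|B'|\}=\{3^2,2^63^2\}$. Also $|\Gab|=2^63^2$ and $m=1$. Theorem \ref{torsion} then gives $|T|=2^{12}3^6$, which is the value listed in \cite{rs4}. For the group of Tits type with $q=3$, all $13$ generators have order $3$. The set $\cl T$ has $26$ rotation orbits, so $\beta_2=26-13=13$. Theorem \ref{main} gives rank $26$, again in agreement with \cite{rs4}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bhv} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{cmsz} D. I. Cartwright, A. M. Mantero, T. Steger and A. Zappa, Groups acting simply transitively on the vertices of a building of type $\widetilde A_2$, I, II, \emph{Geom. Dedicata} \textbf{47} (1993), 143--166 and 167--223.

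\bibitem{cas} W. Casselman, On a $p$-adic vanishing theorem of Garland, \emph{Bull. Amer. Math. Soc.} \textbf{80} (1974), 1001--1004.

\bibitem{eck} B. Eckmann, Harmonische Funktionen und Randwertaufgaben in einem Komplex, \emph{Comment. Math. Helv.} \textbf{17} (1945), 240--255.

\bibitem{ev} D. G. Evans, On the K-theory of higher rank graph $C^*$-algebras, \emph{New York J. Math.} \textbf{14} (2008), 1--31.

\bibitem{fkps} C. Farsi, A. Kumjian, D. Pask and A. Sims, Ample groupoids: equivalence, homology, and Matui's HK conjecture, arXiv:1808.07807.

\bibitem{gd} H. Garland, $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups, \emph{Ann. of Math.} \textbf{97} (1973), 375--423.

\bibitem{hkw} J. Hilgert, D. Kahl and T. Weich, Spectral theory for transfer operators on compact quotients of Euclidean buildings, arXiv:2603.26949.

\bibitem{kr} O. King and G. Robertson, On the K-theory of boundary $C^*$-algebras of $\widetilde A_2$ groups, arXiv:1104.4416.

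\bibitem{lec} J. L\'ecureux, Amenability of actions on the boundary of a building, \emph{Int. Math. Res. Not.} (2010), 3265--3302.

\bibitem{mum} D. Mumford, An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$, \emph{Amer. J. Math.} \textbf{101} (1979), 233--244.

\bibitem{mrv} S. A. Mutter, A.-C. Radu and A. Vdovina, $C^*$-algebras of higher-rank graphs from groups acting on buildings, and explicit computation of their K-theory, arXiv:2012.05561.

\bibitem{py1} V. Proietti and M. Yamashita, Homology and K-theory of dynamical systems I. Torsion-free ample groupoids, \emph{Ergodic Theory Dynam. Systems} \textbf{42} (2022), 2630--2660.

\bibitem{py2} V. Proietti and M. Yamashita, Chern character for torsion-free ample groupoids, arXiv:2509.07663.

\bibitem{rav} J. Raven, \emph{An equivariant bivariant Chern character}, Ph.D. thesis, Pennsylvania State University, 2004.

\bibitem{ro2001} G. Robertson, Torsion in K-theory for boundary actions on affine buildings of type $\widetilde A_n$, \emph{K-Theory} \textbf{22} (2001), 251--269.

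\bibitem{ro2005} G. Robertson, Torsion in boundary coinvariants and K-theory for affine buildings, \emph{K-Theory} \textbf{33} (2005), 347--369.

\bibitem{rtree} G. Robertson, Boundary operator algebras for free uniform tree lattices, \emph{Houston J. Math.} \textbf{31} (2005), 913--935.

\bibitem{rtp} G. Robertson, Tiling systems and homology of lattices in tree products, arXiv:math/0511447.

\bibitem{rob} G. Robertson, Harmonic cochains and K-theory for $\widetilde A_2$ groups, \emph{Groups Geom. Dyn.} \textbf{8} (2014), 245--255.

\bibitem{rs1} G. Robertson and T. Steger, $C^*$-algebras arising from group actions on the boundary of a triangle building, \emph{Proc. London Math. Soc.} \textbf{72} (1996), 613--637.

\bibitem{rs2} G. Robertson and T. Steger, Affine buildings, tiling systems and higher rank Cuntz--Krieger algebras, \emph{J. Reine Angew. Math.} \textbf{513} (1999), 115--144.

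\bibitem{rs3} G. Robertson and T. Steger, Asymptotic K-theory for groups acting on $\widetilde A_2$ buildings, \emph{Canad. J. Math.} \textbf{53} (2001), 809--833.

\bibitem{rs4} G. Robertson and T. Steger, K-theory computations for boundary algebras of $\widetilde A_2$ groups, arXiv:math/0011200.

\bibitem{ron} M. Ronan, \emph{Lectures on Buildings}, Academic Press, 1989.

\bibitem{ss} P. Schneider and U. Stuhler, The cohomology of $p$-adic symmetric spaces, \emph{Invent. Math.} \textbf{105} (1991), 47--122.

\bibitem{ser} J.-P. Serre, Cohomologie des groupes discrets, in \emph{Prospects in Mathematics}, Ann. of Math. Studies 70, Princeton University Press, 1971, 77--169.

\bibitem{tu} J.-L. Tu, La conjecture de Baum--Connes pour les feuilletages moyennables, \emph{K-Theory} \textbf{17} (1999), 215--264.

\bibitem{vd} A. Vdovina, K-theory of some $C^*$-algebras and buildings, arXiv:math/0607796.

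\end{thebibliography}

\end{document}
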